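\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Higher joins in SFH]{Higher joins in sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\TW}{\mathcal{TW}}
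\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\et}{\boldsymbol\eta}
\newcommand{\Ainf}{\mathcal{A}_\infty}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SFC}{\mathit{SFC}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Zarev described the homology of the bordered algebra and modules, with their binary products, in terms of sutured Floer homology and a join map. We lift this description to the $\Ainf$ level. To any chain of sutured manifolds to be joined we associate a sutured Heegaard multidiagram. Polygon counts in it define higher join maps, which are topological invariants up to quasi-isomorphism. They extend the algebraic join, and they determine the bordered algebra and modules with all of their higher operations. We also identify the join map with the map induced by a pair-of-pants cobordism. This proves two conjectures of Zarev.
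\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology~\cite{OS04} extends to 3--manifolds with boundary in two ways. Juh\'asz's sutured Floer homology~\cite{Juh06} assigns a group $\SFH$ to a manifold with a dividing set on its boundary. The bordered theory of Lipshitz, Ozsv\'ath, and Thurston~\cite{LOT18} assigns a DG-algebra to a parametrized surface and an $\Ainf$--module $\CFA$ to a manifold which it bounds. Both are special cases of Zarev's bordered sutured theory~\cite{Zar09}, whose modules are written $\BSA$ and $\BSD$.

In~\cite{Zar10} Zarev began to rebuild the bordered theory from the sutured one. If a sutured manifold $\Y_1$ contains a piece $\W$ and $\Y_2$ contains its mirror, he removes both pieces and glues the complements with a small twist. The result is the \emph{join} $\Y_1\Cup_\W\Y_2$, and there is an algebraically defined map
\[
\Psi_\W\co\SFH(\Y_1)\otimes\SFH(\Y_2)\to\SFH(\Y_1\Cup_\W\Y_2).
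\]
He proved that the homologies of the algebra and of its modules are sums of sutured Floer groups, and that the binary products on them are join maps.

Binary products on homology are not enough for the pairing theorem. Zarev conjectured that the missing operations can be recovered from higher join maps, and that these count pseudo-holomorphic polygons in a sutured multidiagram~\cite[Conjecture~5]{Zar10}. He also conjectured that $\Psi_\W$ is the map which Juh\'asz's TQFT~\cite{Juh16} assigns to a pair of pants~\cite[Section~1.2]{Zar10}. We prove both conjectures, for arbitrary joins.

\subsection{Results}

We work over $\FF=\mathbb{Z}/2$ and ignore gradings.

\begin{defn}
A \emph{chain} consists of balanced sutured manifolds $\Y_1,\dots,\Y_n$ and partially sutured manifolds $\W_1,\dots,\W_{n-1}$, with embeddings $\W_l\hookrightarrow\Y_l$ and $-\W_l\hookrightarrow\Y_{l+1}$ whose images are disjoint. For $0\le i<j\le n$ we write $\Y_{ij}=\Y_{i+1}\Cup\dots\Cup\Y_j$.
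\end{defn}

By a \emph{system} we mean a directed $\Ainf$--category without units. Thus it has a complex $\OO(i,j)$ for each $i<j$, and an operation for each increasing sequence of indices, subject to the $\Ainf$--relations. It is \emph{strict} if the operations with three or more inputs vanish.

\begin{THM}\label{thm:polygons}
Given admissible bordered sutured Heegaard diagrams for the pieces of a chain, there is a sutured multidiagram $(\Sigma,\et_0,\dots,\et_n)$ in which counting pseudo-holomorphic $(m+1)$--gons defines maps
\[
\ol\Psi_m\co\SFC(\Y_{i_0i_1})\otimes\dots\otimes\SFC(\Y_{i_{m-1}i_m})\to\SFC(\Y_{i_0i_m}).
\]
These maps form a system. Up to quasi-isomorphism it depends only on the chain.
\end{THM}

We call this the \emph{join system} of the chain. The name is justified by the next result.

\begin{THM}\label{thm:nice}
If the diagrams of the pieces are nice, then $\ol\Psi_2$ equals Zarev's chain-level join map, and $\ol\Psi_m=0$ for $m\ge3$.
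\end{THM}

So Zarev's maps form a strict system when they are computed from nice diagrams. Homotopy transfer then gives algebraically defined higher joins on any other choice of complexes for the $\Y_{ij}$, including their homologies. By Theorems~\ref{thm:polygons} and~\ref{thm:nice}, these agree up to quasi-isomorphism with the polygon counts for \emph{any} admissible diagrams.

\begin{THM}\label{thm:cobordism}
Let $Z_\W\co\Y_1\sqcup\Y_2\to\Y_1\Cup_\W\Y_2$ be the pair-of-pants cobordism of Definition~\ref{def:pants}. For any choice of diagrams, $\ol\Psi_2$ induces the cobordism map $F_{Z_\W}$ on homology. In particular $\Psi_\W=F_{Z_\W}$.
\end{THM}

We now turn to the bordered invariants. Write $\TW_-$ for the negative twisting slice over a sutured surface.

\begin{THM}\label{thm:mor}
Let $\W_0,\W_1,\dots$ be bordered sutured manifolds with a common arc diagram of $\alpha$--type, and let $D_l=\BSD(\W_l)$. Suppose that the manifolds $\Y_l=-\W_{l-1}\cup\TW_-\cup\W_l$ are balanced.
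\begin{enumerate}
\item For each $n$, the join system of $\Y_1,\dots,\Y_n$ is quasi-isomorphic to the strict system given by the complexes $\Mor(D_i,D_j)$ and composition.
\item Suppose that every $\W_l$ with $l\ge1$ recurs infinitely often. Then the quasi-isomorphism classes of these join systems determine, up to quasi-isomorphism, the DG-category formed by the $D_l$ with $l\ge1$ and its module $\Mor(D_0,\cdot)$.
\end{enumerate}
\end{THM}

The reconstruction in part~(2) is explicit; see Proposition~\ref{prop:telescope}. To specialize it, let $\F=(F,\Lambda)$ be parametrized by $\Z$. Let $\Gamma_I$ be the elementary dividing sets on $\F$, and $\Gamma_{I\to J}$ the corresponding dividing sets on the boundary of $F\times[0,1]$, as in~\cite[Section~6.1]{Zar10}.

\begin{THM}\label{thm:bordered}
The join systems of chains of manifolds $(F\times[0,1],\Gamma_{I\to J})$ determine the DG-algebra $\A(\Z)$ up to quasi-isomorphism. Let $\Y=(Y,\Gamma,\F)$ be a bordered sutured manifold. If the chains are allowed to begin with a manifold $(Y,\Gamma\cup\Gamma_I)$, they also determine the $\Ainf$--module $\BSA(\Y)$.

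Moreover, fix any minimal model for the algebra and module, with operations $\mu_r$ on $H_*(\A(\Z))$ and $m_r$ on $H_*(\BSA(\Y))$. Each of these join systems has a minimal model whose operations are exactly the $\mu_r$ and $m_r$.
\end{THM}

Since $\CFA$ is a special case of $\BSA$, this includes the purely bordered theory.

\subsection{Earlier work and further remarks}

The conjectures in~\cite{Zar10} come with no formula for the higher joins, and with no contact structure on the vertical boundary of $Z_\W$. The statements above supply these. We do not claim that the quasi-isomorphisms in Theorem~\ref{thm:polygons} are canonical.

The closest results are due to Auroux and Cohen. Auroux~\cite{Aur10} identified the bordered algebra with a polygon algebra for products of arcs in a symmetric product. He also outlined, without a complete proof, a description of $\CFA$ in those terms. Cohen~\cite{Coh23} proved that binary composition of type--$D$ morphisms, for bordered manifolds with closed connected boundary, is a triangle count and a pair-of-pants map. Theorems~\ref{thm:nice}--\ref{thm:mor} extend this to bordered sutured manifolds and to all higher operations, and Theorem~\ref{thm:polygons} allows the joining surfaces to vary along the chain. Leigon and Salmoiraghi~\cite{LS20} proved another assertion of~\cite{Zar10}, that the gluing map recovers the contact gluing map of Honda, Kazez, and Mati\'c. Mathews~\cite{Mat18} studied $\Ainf$--structures on the homology of the algebra through contact categories.

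Several of our tools are borrowed. Excluding higher polygons by Euler measure is Auroux's idea, and is related to~\cite{SW10,LMW08}. Theorem~\ref{thm:cobordism} rests on the computation of triangle cobordisms by Juh\'asz and Zemke~\cite{JZ20}. Handles are used to reduce to a Heegaard triple in a similar way in~\cite{Zem21,Coh23}. Recovering a category from a directed one follows the localization method of Abouzaid and Seidel; see~\cite{GPS20}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects background and two lemmas about polygons. We construct the higher joins and prove their invariance in Section~\ref{sec:higher}, and compare them with the algebraic join in Section~\ref{sec:nice}. Section~\ref{sec:cobordism} treats the cobordism map, and Section~\ref{sec:bordered} the bordered invariants. Appendix~\ref{sec:systems} contains the algebra of systems.

\section{Preliminaries}\label{sec:prelim}

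\subsection{Chains and their diagrams}\label{sec:diagrams}

Our topological conventions are those of~\cite[Sections~2 and~3]{Zar10}. The twisting slices $\TW_\pm$ are copies of $F\times[0,1]$ whose vertical sutures carry a minimal positive or negative fractional twist. Opposite slices concatenate to a product. Given a chain, put $\W_0=\W_n=\varnothing$ and $\X_l=\Y_l\setminus(-\W_{l-1}\sqcup\W_l)$. The $\X_l$ and $\W_l$ are the \emph{pieces} of the chain, and by definition of the join
\[
\Y_{ij}=-\W_i\cup\X_{i+1}\cup\TW_+\cup\X_{i+2}\cup\dots\cup\TW_+\cup\X_j\cup\W_j .
\]

Parametrize the sutured surface of each $\W_l$ by an arc diagram of $\alpha$--type, and choose a Heegaard diagram $\HH(\W_l)$. Exchanging $\alpha$ and $\beta$ gives a diagram $\ol\HH(\W_l)$ for the mirror. Choose also diagrams $\HH(\X_l)$, with $\alpha$--arcs on the side facing $\W_l$ and $\beta$--arcs on the side facing $-\W_{l-1}$.

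In any such diagram the arcs end on a union $\bZ$ of intervals in the boundary. A \emph{boundary region} is a region which meets the rest of the boundary. Domains always have multiplicity zero on boundary regions. The definition of a diagram includes the following condition.
\begin{itemize}
\item[(I)] Every component of the complement of the $\alpha$--curves meets the boundary outside $\bZ$, and likewise for the $\beta$--curves.
\end{itemize}

All our diagrams are \emph{admissible}: every nonzero periodic domain has multiplicities of both signs. Two admissible diagrams for one bordered sutured manifold are connected, through admissible diagrams, by isotopies, handleslides over circles, and stabilizations in boundary regions. See~\cite[Section~4]{Zar09}, and~\cite[Section~3]{Zar10} for the extension to $\beta$--arcs. Two parametrizations of a sutured surface are connected by arcslides; compare~\cite[Section~3]{HKM09}.

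We need a concrete picture of $\TW_+$. Draw a component $Z$ of $\bZ$ as the interval $[0,1]\times\{0\}$ in the $(s,t)$--plane, with $\HH(\W_l)$ below it. Thus $Z$ is oriented from right to left. Above it place the trapezoid with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(-1,1)$, and put
\[
Z^-=[-1,0]\times\{1\},\qquad Z^+=[1,2]\times\{1\}.
\]
For $p\in Z$, let $a_p$ be the segment $s+t=p$, which ends on $Z^-$. Let $b_p$ be the segment $s-t=p$, which ends on $Z^+$. For $p\ne q$, the segments $a_p$ and $b_q$ cross exactly when $p$ is to the right of $q$, that is, when there is a Reeb chord from $p$ to $q$. The union $Q$ of these trapezoids is the \emph{junction}.

Attach a band to the bottom of $Q$ for each matched pair of points. Connect the two $a$--segments through the band to form an $\alpha$--arc, and the two $b$--segments to form a $\beta$--arc. Shift the $\beta$--arc slightly to the right at both feet, so that the two arcs cross once, inside the band. This is the Auroux--Zarev diagram $\T_+$.

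Its generators correspond to the basis of the algebra $A$. The point $a_p\cap b_q$ is a strand from $p$ to $q$, and the crossing in a band is a pair of horizontal strands. Rectangles with a side on $Z^\pm$ shorten strands. So $\T_+$ is the diagram for $\TW_+$, with bimodule $A^\vee$, and its mirror $\T_-$ is the diagram for $\TW_-$, with bimodule $A$~\cite[Proposition~3.12]{Zar10}. We obtain a diagram for $\Y_{ij}$:
\[
\HH_{ij}=\ol\HH(\W_i)\cup\HH(\X_{i+1})\cup\T_+\cup\dots\cup\T_+\cup\HH(\X_j)\cup\HH(\W_j).
\]

\subsection{Nice diagrams and the algebraic join}

A diagram is \emph{nice} if every region other than a boundary region is a bigon or a rectangle. A rectangle may have one side on $\bZ$. Manifolds with only $\alpha$--type boundary have nice admissible diagrams~\cite[Section~4]{Zar09}. The diagrams $\T_\pm$ are nice and admissible, and both properties are preserved by gluing. Each $\X_l$ is the concatenation of a twisting slice with a manifold of the first kind, so all the pieces of a chain have such diagrams.

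A \emph{half-strip} is an immersed rectangle with one side a Reeb chord in $\bZ$, two sides on $\alpha$--arcs, and one on a $\beta$--circle. It goes \emph{from} its corner on the arc at which the chord starts \emph{to} its other interior corner. For a nice diagram $\HH(\W)$, the module $M=\BSA(\HH(\W))$ is a DG-module. As in~\cite{Zar10} we write it as a left module. Its action is as follows.

\begin{prop}[{\cite[Theorem~7.15]{Zar09}}]\label{prop:action}
Let $\ww,\ww'$ be generators and $a$ a basis element of $A$. The coefficient of $\ww'$ in $a\cdot\ww$ counts collections of half-strips from points of $\ww$ to points of $\ww'$, one for each moving strand of $a$, such that:
\begin{itemize}
\item the remaining points of $\ww$ and $\ww'$ agree, and the arcs that they occupy give the horizontal strands of $a$;
\item no half-strip has one of these remaining points in its interior;
\item no half-strip is contained in another.
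\end{itemize}
\end{prop}

For a right DG-module $M'$ and a left DG-module $M$, write $M'\odot M$ for $M'\boxtimes\II\boxtimes M$, where $\II$ is the type--$DD$ identity bimodule. It is spanned by the tensors $x\otimes y$ with complementary idempotents, and
\begin{equation}\label{eq:odot}
\del(x\otimes y)=\del x\otimes y+x\otimes\del y+\sum_\rho x\,a(\rho)\otimes a(\rho)\,y,
\end{equation}
where $\rho$ runs over Reeb chords. The complex of a union of nice diagrams is exactly the $\odot$--product of the modules of its parts. Indeed, by~(I) an empty bigon lies in one part, and an empty rectangle either lies in one part or crosses a gluing arc once and splits into two half-strips.

Suppose $\Y_1$ and $\Y_2$ have complexes $U\odot M$ and $M^\vee\odot V$ of this form. Then their join has the complex $U\odot A^\vee\odot V$. By~\cite[Proposition~5.2]{Zar10}, the chain-level join map is
\begin{equation}\label{eq:join}
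\Psi(\uu\otimes\ww,\ \ww'^\vee\otimes\vv)=\sum_a\langle a\cdot\ww,\ww'^\vee\rangle\ \uu\otimes a^\vee\otimes\vv,
\end{equation}
with the sum taken over the basis of $A$.

\subsection{Polygons}

A sutured multidiagram is a surface $\Sigma$ with an ordered family of attaching sets $\et_i$. Each consists of $d$ disjoint circles, and every component of $\Sigma\setminus\et_i$ meets $\del\Sigma$. The curves are transverse and have no triple points. We use the cylindrical theory of~\cite{Lip06}; see~\cite{LOT16} for polygons. The almost complex structures are generic, and given by a complex structure on $\Sigma$ which depends on the point of the polygon.

An $(m+1)$--gon has inputs $\xx_1,\dots,\xx_m$ and an output $\yy$. It is an embedded curve in the product of $\Sigma$ with a punctured disc, and its source $S$ is a $d$--fold branched cover of the disc. Its domain $\phi$ has index
\begin{equation}\label{eq:index}
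\mu(\phi)=\tfrac{3-m}{2}\,d-\chi(S)+2e(\phi),
\end{equation}
where $e$ is the Euler measure~\cite{Lip06,Sar11}. For an admissible multidiagram, counting rigid polygons, which have $\mu=2-m$, gives maps $f_m$ on the complexes $\CF(\et_i,\et_j)$. They satisfy the $\Ainf$--relations.

The attaching sets appear in clockwise order around a polygon. Hence at a crossing of $\et_i$ and $\et_j$, with $i<j$, two opposite quadrants can serve as a convex input corner. We call them the \emph{input quadrants}, and the other two the \emph{output quadrants}. Two parallel curves crossing twice bound two thin bigons. The crossing where the thin quadrants are input quadrants is the top generator $\Theta^+$. The other is $\Theta^-$.

Let $\ell$ be a line field transverse to all the curves, with isolated singularities away from them. Give a crossing \emph{degree} $1$ if $\ell$ enters its input quadrants, and degree $0$ otherwise. Let $|\xx|$ be the total degree of a generator. Let $\ind_\ell(\phi)$ be the sum of the indices of the singularities, weighted by the multiplicities of $\phi$. A radial singularity has index $1$.

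\begin{lem}\label{lem:index}
We have $\mu(\phi)=d-\chi(S)+2\ind_\ell(\phi)+|\yy|-\sum_r|\xx_r|$.
\end{lem}

\begin{proof}
Let $R$ be a region disjoint from $\del\Sigma$. Suppose that $\ell$ enters $n_1$ of its corners and misses $n_0$. By the Poincar\'e--Hopf theorem,
\[
\ind_\ell(R)=\chi(R)-\tfrac12n_0=e(R)+\tfrac14(n_1-n_0).
\]
Sum this with multiplicities. The four corner terms at a crossing cancel unless it is a corner of $\phi$. An input point $p$ contributes $\frac14(2|p|-1)$, and an output point contributes $\frac14(1-2|p|)$. Therefore
\[
\ind_\ell(\phi)=e(\phi)+\tfrac12\Bigl(\sum_r|\xx_r|-|\yy|\Bigr)-\tfrac{m-1}4\,d .
\]
Now substitute in~\eqref{eq:index}.
\end{proof}

A subsurface $N$ is \emph{separated} for a tuple of attaching sets if its frontier misses their curves and lies in regions which meet $\del\Sigma$. Every polygon for this tuple is then the disjoint union of a part $u_N$ over $N$ and a part $u'$ over the complement.

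\begin{lem}\label{lem:monotone}
Let $N$ be separated. Suppose that any two attaching sets of the tuple differ in $N$ by a small translation and at most one handleslide, in standard position, so that they meet only in a pair of points $\Theta^\pm$ on each circle. Let $|\xx|_N$ count the points $\Theta^-$ of $\xx$ in $N$. If $\yy$ appears in $f_m(\xx_1,\dots,\xx_m)$, then
\[
|\yy|_N\le\sum_r|\xx_r|_N .
\]
\end{lem}

\begin{proof}
We have $\mu(u_N)=|\yy|_N-\sum_r|\xx_r|_N$. For translates this is Lemma~\ref{lem:index}. In the presence of a handleslide it is the usual grading from~\cite[Section~9]{OS04}. If $m=1$, the complex is a tensor product, and the factor coming from $N$ has zero differential.

Let $m\ge2$. If $u'$ is empty then $\mu(u_N)=2-m\le0$. Otherwise $u'$, with the conformal structure of the disc free to vary, is regular because the whole curve is. Thus $\mu(u')\ge2-m$. The total index is $2-m$, so again $\mu(u_N)\le0$.
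\end{proof}

\section{The higher join maps}\label{sec:higher}

\subsection{The multidiagram}

Let $\Sigma^X_l$ and $\Sigma^W_l$ be the surfaces of $\HH(\X_l)$ and $\HH(\W_l)$. For $0<l<n$, take a junction $Q_l$. Glue $\Sigma^W_l$ to its bottom, $\Sigma^X_l$ to the intervals $Z^-$, and $\Sigma^X_{l+1}$ to the intervals $Z^+$. The result is $\Sigma$. The attaching set $\et_i$ uses the following curves:
\begin{itemize}
\item the $\alpha$--curves of $\HH(\X_l)$ if $i<l$, and its $\beta$--curves if $i\ge l$;
\item the $\alpha$--curves of $\HH(\W_l)$ if $i\ne l$, and its $\beta$--curves if $i=l$;
\item the $a$--segments of $Q_l$ if $i<l$, and its $b$--segments if $i>l$.
\end{itemize}

To make the sets transverse, replace each curve by a thin \emph{bundle} of parallel strands. It has one strand for each $\et_i$ using the curve, and the strands are ordered by $i$. Reverse the order once along each arc and twice along each circle of a piece, away from the other bundles. At a reversal each pair of strands crosses once. At both ends of each arc of $\HH(\W_l)$, let $i$ increase from left to right.

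The arcs close up to circles. Let $\bA_l$ consist of the circles formed from the $\alpha$--curves of $\HH(\X_l)$ and $\HH(\W_l)$. Let $\bB_l$ consist of those formed from the $\beta$--curves of $\HH(\X_l)$ and the $\alpha$--curves of $\HH(\W_{l-1})$. Let $\bC_l$ be the $\beta$--circles of $\HH(\W_l)$. Up to small translation,
\[
\et_i=\bB_1\cup\dots\cup\bB_i\cup\bC_i\cup\bA_{i+1}\cup\dots\cup\bA_n .
\]
These circles are disjoint. By~(I), every component of their complement meets $\del\Sigma$. Since $\Y_l$ is balanced,
\begin{equation}\label{eq:balanced}
\#\bA_l+\#\bC_{l-1}=\#\bB_l+\#\bC_l ,
\end{equation}
so all the $\et_i$ have the same size.

\begin{lem}\label{lem:admissible}
The multidiagram $(\Sigma,\et_0,\dots,\et_n)$ is admissible.
\end{lem}

\begin{proof}
Let $\Pi$ be a nonnegative domain whose boundary is a combination of whole curves. On each piece, its multiplicities away from the bundles define a nonnegative periodic domain, so they vanish. Now look at a reversal. On one side of it, the multiplicities between consecutive strands are the partial sums of the coefficients of those strands in $\del\Pi$. On the other side they are the negatives of these sums. So all the coefficients vanish, and $\Pi=0$.
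\end{proof}

We will need one fact about triangles in this diagram.

\begin{lem}\label{lem:thin}
Let $T$ be an immersed triangle with convex corners. Suppose one corner occupies a thin quadrant between two strands of a bundle, and that the attaching set of the opposite side has no strand between them in the order of the bundle. Then one of the following holds:
\begin{enumerate}
\item $T$ is \emph{thin}, that is, it is cut off from the strip between the two strands by an arc of the third attaching set;
\item two sides of $T$ follow the strands to a junction at which they separate.
\end{enumerate}
\end{lem}

\begin{proof}
The third attaching set crosses the strip from side to side. Foliate the strip by transverse arcs, including these. Leaves near the corner lift to arcs joining the two adjacent sides of $T$. This continues until a lifted leaf touches the third side, and that leaf is then the third side. The two adjacent sides cannot meet again in the source of $T$. So unless the strands separate first, this happens before their next crossing.
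\end{proof}

\subsection{The maps}

Fix $i<j$. The curves $\bB_l$ with $l\le i$, and $\bA_l$ with $l>j$, appear in both $\et_i$ and $\et_j$. We call them \emph{outer}. The $\alpha$--circles of $\HH(\W_l)$ with $i<l<j$ also appear in both, and we call them \emph{inner}. The two copies of an outer or inner circle meet each other in $\Theta^\pm$, and meet no other curve of $\et_i\cup\et_j$.

\begin{defn}
A generator of $\CF(\et_i,\et_j)$ is \emph{distinguished} if it contains $\Theta^+$ on every outer circle and $\Theta^-$ on every inner circle. Let $\C(i,j)$ be the span of the distinguished generators. The map $\ol\Psi_m$ is obtained by applying $f_m$ to distinguished inputs and keeping the distinguished outputs.
\end{defn}

By~(I), each outer or inner circle lies in an annulus which is separated for $(\et_i,\et_j)$, and its two thin bigons cancel. For $i<l<j$, the junction $Q_l$ and a neighborhood of the $\alpha$--arcs of $\HH(\W_l)$ form a copy of $\T_+$. After the outer and inner circles are discarded, the diagram differs from $\HH_{ij}$ only in its boundary regions. Thus $(\C(i,j),\ol\Psi_1)$ is the complex $\SFC(\HH_{ij})$.

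\begin{prop}\label{prop:relations}
The maps $\ol\Psi_m$ form a system $\C$.
\end{prop}

\begin{proof}
Let $P(i,j)$ be spanned by the generators with $\Theta^+$ on every outer circle. Let $K(i,j)\subset P(i,j)$ be spanned by those which also have $\Theta^+$ on some inner circle. It is enough to show that $P$ is closed under the $f_m$ and that $K$ is an ideal in $P$, for then $\C=P/K$.

Consider a polygon for the indices $i_0<\dots<i_m$, with inputs in $P$. The circles which are outer for the output are outer for every input. They lie in a separated subsurface, which is cut off by the intervals $Z^-$ of $Q_{i_0}$ and $Z^+$ of $Q_{i_m}$. By Lemma~\ref{lem:monotone} the output is in $P$.

Suppose that one input has $\Theta^+$ on an inner circle in $\Sigma^W_l$. Then $l$ lies strictly between two consecutive indices, so $\bC_l$ is not involved. By~(I), the $\alpha$--circles of $\HH(\W_l)$ lie in a separated subsurface $N$. They are outer for all the other inputs. So $\sum_r|\xx_r|_N$ is less than the number of these circles, and by Lemma~\ref{lem:monotone} so is $|\yy|_N$. Hence the output is in $K$.
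\end{proof}

\subsection{Invariance}

The following result completes the proof of Theorem~\ref{thm:polygons}.

\begin{thm}\label{thm:invariance}
Up to quasi-isomorphism, $\C$ is independent of the almost complex structures, the bundles, the diagrams of the pieces, and the parametrizations.
\end{thm}

\begin{proof}
Apart from stabilizations, we have to consider the following moves:
\begin{enumerate}
\item[(a)] a change of the bundles or of the almost complex structures;
\item[(b)] a finger move along a short arc in one piece;
\item[(c)] a handleslide over a circle along a short arc in one piece;
\item[(d)] an arcslide.
\end{enumerate}
Here an arc is \emph{short} if its interior misses all curves. An arcslide is performed in $\HH(\X_l)$, $\HH(\W_l)$, and $\HH(\X_{l+1})$ at once. Its effect is a handleslide in $\bA_l$ and one in $\bB_{l+1}$, along the strips between adjacent segments of $Q_l$. In all four cases each $\et_i$ changes by an isotopy and at most one handleslide.

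\emph{Step 1: an enlarged multidiagram.}
Draw the new curves close to the old curves and the short arc (or close to $\bZ$, for an arcslide). Arrange that each new circle of $\bA_l$, $\bB_l$, or $\bC_l$ meets its predecessor in two points, and misses the other old circles of the same family. For a circle made of two arcs, put one of these points on each arc.

Let $\et_i^0$ and $\et_i^1$ be the old and new attaching sets, drawn in thin bundles about these curves. Let $\et_i^2$ and $\et_i^3$ be much smaller translates of $\et_i^0$ and $\et_i^1$. Order the sets $\et_i^r$ first by their \emph{level} $i$ and then by $r$.

This multidiagram is admissible, by the proof of Lemma~\ref{lem:admissible}. A nonnegative periodic domain vanishes on the pieces away from the curves and $\bZ$, since the old diagrams are admissible. The crossings of old and new bundles force the total coefficient of each bundle to vanish, and the reversals do the rest. In a handleslide or arcslide we apply this first to the curve which slides. The same reasoning shows that the pieces remain admissible after an arcslide.

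Define outer and inner circles according to levels. For two sets of the same level, all circles are outer. Define $P$ and $K$ as before.

\emph{Step 2: the subquotient.}
We claim that $\D=P/K$ is again a system. The proof of Proposition~\ref{prop:relations} applies as it stands, with one exception. If an $\alpha$--arc of $\HH(\W_l)$ slides over an $\alpha$--circle $\gamma$, then the annulus $N$ containing the copies of $\gamma$ is not separated. We prove the inequality of Lemma~\ref{lem:monotone} for $N$ directly, for tuples with no member of level $l$. The other $\alpha$--circles are still separated, so this suffices.

One boundary circle of $N$ lies in a region meeting $\del\Sigma$. Call the other one $c$, and stretch the neck along it. Let $\phi$ be a class which has rigid representatives for arbitrarily long necks, and let $k$ be its multiplicity along $c$. Cutting along $c$ and capping with discs gives a class $\phi_N$ on a disc, and a class $\phi'$ on the capped complement of $N$. The radial line field gives $\mu(\phi_N)=2k+|\yy|_N-\sum|\xx_r|_N$. The connected sum formula for the index then gives
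\[
2-m=\mu(\phi)=\mu(\phi')+\mu(\phi_N)-2k=\mu(\phi')+|\yy|_N-\sum_r|\xx_r|_N .
\]

By compactness, $\phi'$ has a broken holomorphic representative for the limiting almost complex structures, which we take to be generic. There are no boundary degenerations, by~(I). For $m\ge2$, transversality for its components gives $\mu(\phi')\ge2-m$, which is the required inequality. For $m=1$ the same holds unless $\phi'=0$. In that case $\phi$ is one of the two thin bigons, and these cancel. Only finitely many classes are relevant, so one sufficiently long neck works for all of them.

\emph{Step 3: comparison.}
The space $\D(\et_i^r,\et_i^{r'})$ is spanned by the top generator $\theta_i^{rr'}$. We have $\theta_i^{01}\theta_i^{12}=\theta_i^{02}$ and $\theta_i^{12}\theta_i^{23}=\theta_i^{13}$ by~\cite[Section~9]{OS04}.

Fix an attaching set $\et$ of lower level, with superscript $0$ or $1$. Multiplication by $\theta_i^{02}$ on $\CF(\et,\et_i^0)$ is the nearest-point bijection, plus terms which are strictly lower in an area filtration~\cite[Section~9]{OS04}. That bijection preserves distinguished generators. So multiplication by $\theta_i^{02}$ is an isomorphism on $\D(\et,\et_i^0)$. The same is true of $\theta_i^{13}$.

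Thus, among the three consecutive maps on homology given by $\theta_i^{01}$, $\theta_i^{12}$, and $\theta_i^{23}$, both composites of two are isomorphisms. Hence all three are. The same argument applies to multiplication on the left. By Lemma~\ref{lem:double}, the subsystems of $\D$ on the $\et_i^0$ and on the $\et_i^1$ are quasi-isomorphic.

In case~(a) the almost complex structures on these two subsystems can be prescribed arbitrarily. This proves independence of those choices, so the stretching in Step~2 does no harm. Invariance under (a)--(d) follows.

\emph{Step 4: stabilization.}
Stabilize a piece in a boundary region. The new curves form two bundles crossing once, in a separated one-holed torus $N$. Every distinguished generator extends uniquely over $N$.

Take a nonsingular line field on $N$ which enters the output quadrants at the new point of $\alpha\cap\beta$. The new point of a distinguished generator for $(\et_i,\et_j)$ has degree $1$ if the piece is $\W_l$ with $i\le l<j$. Otherwise it has degree $0$. These degrees are additive under composition. By Lemma~\ref{lem:index}, every polygon in $N$ with these corners has index zero.

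A rigid polygon with $m\ge2$ therefore consists of a rigid polygon in the old diagram and a polygon in $N$ over the same conformal structure. All differentials in $N$ vanish, so the count of the latter is independent of the conformal structure. Degenerating that structure identifies the count with a coefficient of an iterated triangle product. In each such product the degree forces the output to be the distinguished point. By Lemma~\ref{lem:thin} exactly one triangle contributes. So the count is $1$, and the maps $\ol\Psi_m$ are unchanged. The differential is clearly unchanged as well.
\end{proof}

\section{Comparison with the algebraic join}\label{sec:nice}

In this section the diagrams of the pieces are nice. We prove Theorem~\ref{thm:nice}.

\subsection{The index of a polygon}

\begin{prop}\label{prop:vanishing}
We have $\ol\Psi_m=0$ for $m\ge3$. The source of every curve counted by $\ol\Psi_2$ is a union of $d$ discs.
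\end{prop}

\begin{proof}
On each piece, choose a line field $\ell$ which enters the output quadrants at every point of $\alpha\cap\beta$. Extend it transversally along the curves, and make it tangent to $\bZ$. The corners of a region alternate between input and output quadrants. Hence $\ell$ extends over each rectangle without singularities, and over each bigon with one singularity of index $\frac12$. Extend it arbitrarily over the boundary regions, and horizontally over the junctions. Since the bundles are thin, $\ell$ is transverse to every $\et_i$. Every nonnegative domain has $\ind_\ell\ge0$.

Consider a distinguished generator for $(\et_i,\et_j)$. Its outer points have degree $0$. So do its points in $\Sigma^X_l$ for $i<l\le j$, and its points on $\bC_j$. Its points on $\bC_i$ have degree $1$, because $\alpha$ and $\beta$ are exchanged there.

For $i<l<j$, all its points in $Q_l\cup\Sigma^W_l$ have degree $1$. Indeed, at $a_p\cap b_q$ the output quadrants are the upper and lower ones, which the horizontal line field misses. At the crossing on an $\alpha$--arc the thin quadrants are output quadrants, by our ordering of the strands. The same holds at the inner points $\Theta^-$.

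Let $t_l$ be the number of points of the generator in $Q_l\cup\Sigma^W_l$. Then $t_i=\#\bC_i$. Counting the points in $\Sigma^X_l$ in two ways gives $\#\bA_l-t_l=\#\bB_l-t_{l-1}$ for $i<l\le j$. By~\eqref{eq:balanced} and induction, $t_l=\#\bC_l$. So every distinguished generator has degree $\sum_{i\le l<j}\#\bC_l$, and these numbers are additive under composition.

For a holomorphic polygon with distinguished corners, Lemma~\ref{lem:index} now reads
\[
\mu(\phi)=\bigl(d-\chi(S)\bigr)+2\ind_\ell(\phi).
\]
Both terms are nonnegative, the first by the Riemann--Hurwitz formula. A rigid polygon has $\mu=2-m$, so $m\le2$. If $m=2$, then $\chi(S)=d$ and the cover is trivial.
\end{proof}

\subsection{Triangles}

By Proposition~\ref{prop:vanishing}, a curve counted by $\ol\Psi_2$ consists of the graphs of $d$ maps from a triangle $\Delta$ to $\Sigma$. Each has nonnegative index, and hence index zero. Triangles of index zero in a surface are counted by immersed triangles with convex corners~\cite[Section~13b]{Sei08}.

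For two triangles whose corresponding sides lie on disjoint curves, let $T\cdot T'$ be the intersection number of their graphs in $\Sigma\times\Delta$. It is invariant under homotopies which keep the corresponding sides disjoint. By positivity of intersections, holomorphic graphs are disjoint exactly when $T\cdot T'=0$. So $\ol\Psi_2$ counts $d$--tuples of immersed convex triangles, with the given corners, whose pairwise intersection numbers vanish.

\begin{proof}[Proof of Theorem~\ref{thm:nice}]
It remains to compute $\ol\Psi_2$. Fix $i<j<k$ and distinguished inputs for $(\et_i,\et_j)$ and $(\et_j,\et_k)$. Omitting the outer points, write them as $\uu\otimes\ww$ and $\ww'^\vee\otimes\vv$, where $\ww$ and $\ww'$ are the points on $\bC_j$. A tuple has one triangle for each circle of $\et_j$.

\emph{Circles not in $\bC_j$.}
Suppose the circle belongs to $\bB_l$ with $l\le j$. The second input corner is $\Theta^+$, and the two strands through it never separate. By Lemma~\ref{lem:thin} the triangle is thin. Every point of $\et_i$ on the circle lies on exactly one of the two thin bigons, so there is exactly one such triangle. It carries the first input point to the nearest point of $\et_i\cap\et_k$.

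The circles of $\bA_l$ with $l>j$ are treated in the same way. Together these triangles copy $\uu$, $\vv$, and the outer points to the output. They are disjoint from each other and from $Q_j\cup\Sigma^W_j$.

\emph{Circles in $\bC_j$.}
Such a triangle $T$ has its other sides on $\bA_j$ and $\bB_{j+1}$. Inside $\Sigma^X_j$ its boundary lies on $\alpha$--curves only, so by~(I) its multiplicities there are zero. The same holds in $\Sigma^X_{j+1}$. Thus $T$ lies in $Q_j\cup\Sigma^W_j$. Since $\bC_j$ misses $Q_j$, a side which runs upward in $Q_j$ away from the output corner would have to leave this surface. So there is no such side.

Suppose the output corner lies in $\Sigma^W_j$. It is either an inner point $\Theta^-$ or the crossing on an $\alpha$--arc, and its output quadrants are thin. The second alternative of Lemma~\ref{lem:thin} has just been excluded, so $T$ is thin. Such a triangle exists, and is unique, exactly when $\ww$ and $\ww'$ have the same point on the given circle of $\bC_j$.

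Otherwise the output corner is $a_p\cap b_q$, and both sides leave it downward. Then $T$ contains the plane triangle over the chord from $p$ to $q$. The rest of $T$ has its boundary in $\Sigma^W_j$, so it lies in $\Sigma^W_j$. Once the bundles are collapsed it is a half-strip from a point of $\ww$ to a point of $\ww'$. Conversely, every such half-strip gives a triangle. We call these triangles \emph{long}.

In both cases the output is the point of $\T_+$, or the inner point, prescribed by Proposition~\ref{prop:action} and~\eqref{eq:join}. We must check that the vanishing of the intersection numbers is equivalent to the last two conditions of Proposition~\ref{prop:action}.

\emph{Intersection numbers.}
Two thin triangles lie in different bundles, and are disjoint. For the other cases, collapse the bundles. A thin triangle $T'$ can then be contracted along its $\alpha$--curve to its point $w\in\ww\cap\ww'$. So for a long triangle $T$, the number $T\cdot T'$ is the multiplicity of the half-strip at $w$.

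Now let $T$ and $T'$ both be long. Start at a segment of $\bZ$ between two consecutive endpoints, and pass from rectangle to rectangle across $\beta$--edges for as long as possible. Call the result a \emph{column}. By~(I) a column cannot return to $\bZ$. Hence no column repeats a rectangle, and different columns share none. A half-strip has Euler measure zero, so it is tiled by rectangles. It consists of the first $h$ rectangles of each column over its chord, for some $h$.

If the two chords share no segment, then $T$ and $T'$ have disjoint interiors. So $T\cdot T'=0$, and neither half-strip contains the other.

If they share a segment, we can develop both into the plane, extending the coordinates on the trapezoid. With $g(t)=\max(t,0)$, the triangle $T$ becomes
\[
\{\,s+g(t)\le p,\quad s-g(t)\ge q,\quad t\ge-h\,\},
\]
and $T'$ is given similarly by $p'\ne p$, $q'\ne q$, and $h'\ne h$. Deform $g$ linearly to $g(t)=t$. Corresponding sides stay disjoint, and we end with two positively homothetic triangles. Parametrize them affinely. Their graphs meet, and then exactly once, if and only if the center of the homothety lies inside them. This happens exactly when one triangle contains the other, that is, when $p-p'$, $q'-q$, and $h-h'$ have the same sign. That is also the condition for one half-strip to contain the other.

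So the tuples counted by $\ol\Psi_2$ are the collections of Proposition~\ref{prop:action}, and $\ol\Psi_2$ is given by~\eqref{eq:join}.
\end{proof}

\section{The join as a cobordism map}\label{sec:cobordism}

\subsection{The pair of pants}

A sutured cobordism is a 4--manifold with corners, together with a contact structure on its vertical boundary, up to equivalence~\cite{Juh16}. Let $\Sigma_0$ be a surface. For $i=0,1,2$, let $M_i$ be a cobordism rel boundary from $\Sigma_0$ to a surface $R_i$. Assume that there are no closed components, and that the $R_i$ have equal Euler characteristics. If $e_0,e_1,e_2$ are the edges of $\Delta$, put
\[
\PP(M_0,M_1,M_2)=(\Delta\times\Sigma_0)\cup\bigcup_i(e_i\times M_i).
\]
This is a cobordism from $M_{01}\sqcup M_{12}$ to $M_{02}$, where $M_{ij}=-M_i\cup_{\Sigma_0}M_j$.

When the $M_i$ are the compression bodies of a Heegaard triple, this is the cobordism of~\cite[Section~7]{JZ20}. Its vertical boundary is $(\Delta\times\del\Sigma_0)\cup\bigcup_i(e_i\times R_i)$. The contact structure used there is assembled from standard structures on these pieces. It makes sense for arbitrary $M_i$, and we always use it.

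Now consider a single join. Write $\U=\Y_1\setminus\W$ and $\V=\Y_2\setminus-\W$, with underlying manifolds $U$ and $V$. Let $F$ be the surface along which $\W$ is cut out. Form $\Sigma_0$ by gluing $F\cup R_-(\W)$ to the bottom of a junction, $R_+(\U)$ to the intervals $Z^-$, and $R_-(\V)$ to the intervals $Z^+$. Through the junction, $\Sigma_0$ contains copies of
\[
R_+(\U)\cup F\subset\del U,\qquad F\cup R_-(\W)\subset\del W,\qquad R_-(\V)\cup F\subset\del V .
\]
Let $M_0$, $M_1$, and $M_2$ be obtained from $\Sigma_0\times[0,1]$ by attaching $U$, $W$, and $V$, respectively, along these three subsurfaces, with the orientations that this requires. No Heegaard diagram is involved in this construction.

The manifolds $M_{01}$, $M_{12}$, and $M_{02}$ are $\Y_1$, $\Y_2$, and $\Y_1\Cup_\W\Y_2$, enlarged by the product sutured manifolds over $R_-(\V)$, $R_+(\U)$, and $R_-(\W)$. Such a product is attached by contact 0-- and 1--handles. Let $\E$ be the cobordism which attaches the first two products. Let $\E'$ be the cobordism which removes the third. It is obtained by turning around the cobordism which attaches that product to the mirror of the join.

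\begin{defn}\label{def:pants}
The \emph{pair-of-pants cobordism} of the join is
\[
Z_\W=\E'\circ\PP(M_0,M_1,M_2)\circ\E .
\]
\end{defn}

The cobordisms $\E$ and $\E'$, and the parts of $\Delta\times\Sigma_0$ away from $F$, only add collars. So the 4--manifold underlying $Z_\W$ is the expected one,
\[
(\Delta\times F)\cup(e_0\times U)\cup(e_1\times W)\cup(e_2\times V).
\]

\subsection{Reduction to a triple}

\begin{lem}\label{lem:handles}
Suppose $M_1=L\cup M_1'$, where $L$ is $\Sigma_0\times[0,1]$ with 1--handles attached on top. Put $M_i'=-L\cup_{\Sigma_0}M_i$ for $i=0,2$. Then $\PP(M_0,M_1,M_2)$ is obtained from $\PP(M'_0,M'_1,M'_2)$ by attaching 3--handles to $M'_{02}$, along the doubled cocores of the 1--handles of $L$. The corresponding statements for $M_0$ and $M_2$ hold with 1--handles at the opposite incoming end.
\end{lem}

\begin{proof}
Let $\Sigma_0'$ be the top of $L$. The end $M'_{02}$ contains the double of $L$ along $\Sigma_0'$. Attaching the 3--handles amounts to filling in this double with $L\times[0,1]$.

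The union of the filling with the two copies $e_0\times L$ and $e_2\times L$ is the product of $L$ with an interval. The piece $\Delta\times\Sigma_0'$ is a collar joining this product to $e_1\times M_1'$. Together they form $e_1\times M_1$. The remaining pieces $e_0\times M_0$ and $e_2\times M_2$ are attached along $\Sigma_0$, as in $\PP(M_0,M_1,M_2)$. The vertical boundary changes only by collars.

The other cases are the same. A 3--handle attached to an incoming end is a 1--handle when read in the direction of the cobordism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
Let $(\Sigma,\et_0,\et_1,\et_2)$ be the multidiagram of the join. Three families of circles appear in two of its attaching sets. They are the $\beta$--circles of $\HH(\U)$, the $\alpha$--circles of $\HH(\W)$, and the $\alpha$--circles of $\HH(\V)$. Compressing $\Sigma$ along all of them gives $\Sigma_0$. The 1--handles dual to the three families lie in $M_0$, $M_1$, and $M_2$, respectively. What remains of each $M_i$ consists of 2--handles along the other circles of $\et_i$.

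Apply Lemma~\ref{lem:handles} three times. It expresses $\PP(M_0,M_1,M_2)$ as a composition of 1--handles which create the outer circles, the cobordism of the triple, and 3--handles which remove the inner circles. By~(I), both sides of each of these circles lie in boundary regions of the relevant two-set diagram.

Cobordism maps respect composition~\cite[Theorem~11.3]{Juh16}, and the maps of the factors of $Z_\W$ are known.
\begin{itemize}
\item Contact 0-- and 1--handles induce the tautological map on generators~\cite[Section~1.1]{JZ20}. Turning a cobordism around transposes its map~\cite[Theorem~1.3]{JZ20}. So $\E$ and $\E'$ induce the tautological maps.
\item A 1--handle with feet in boundary regions sends $\xx$ to $\xx\times\Theta^+$. The corresponding 3--handle extracts the coefficient of $\Theta^-$~\cite[Section~2.1]{JZ20}.
\item The cobordism of an admissible balanced sutured triple induces its triangle map~\cite[Theorem~1.2]{JZ20}.
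\end{itemize}
The composite is $\ol\Psi_2$, by its definition. Choosing nice diagrams and applying Theorem~\ref{thm:nice} gives $F_{Z_\W}=\Psi_\W$.
\end{proof}

\section{The bordered invariants in terms of higher joins}\label{sec:bordered}

\subsection{Cancelling twisting slices}

Let $E_r=A\odot A^\vee\odot A\odot\dots\odot A^\vee\odot A$, with $r$ copies of $A$. This is a DG-bimodule. Define $c\co E_r\to A$ on basis elements by
\[
c(x_1\otimes y_1^\vee\otimes x_2\otimes\dots\otimes x_r)=
\begin{cases}
x_1x_2\cdots x_r&\text{if every $y_t$ is an idempotent,}\\
0&\text{otherwise.}
\end{cases}
\]
This is an iterate of the cancellation map in~\cite[Lemma~5.6]{Zar10}.

\begin{lem}\label{lem:cancel}
The map $c$ is a quasi-isomorphism of DG-bimodules.
\end{lem}

\begin{proof}
It clearly respects both actions. If $\iota$ is a basis idempotent, then $\iota^\vee$ is a cycle, is killed by every $a(\rho)$, and appears in no boundary. So if all the $y_t$ are idempotents, $c$ commutes with $\del$ by the Leibniz rule.

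Otherwise, a term of~\eqref{eq:odot} survives $c$ only if exactly one $y_t$ is not an idempotent, and that element has a single moving strand $\rho$. The strand can be cancelled from the left or from the right. Both terms have image $x_1\cdots x_t\,a(\rho)\,x_{t+1}\cdots x_r$, and they cancel. Thus $c$ is a chain map.

Following $x\in A$ by the appropriate idempotents and dual idempotents gives a chain map $A\to E_r$ which is a section of $c$. So $c$ is surjective on homology. Opposite twisting slices cancel, so for $\#I=\#J$ both $\iota_IE_r\iota_J$ and $\iota_IA\iota_J$ compute $\SFH(F\times[0,1],\Gamma_{I\to J})$. For $\#I\ne\#J$ both vanish. The two homologies therefore have equal dimension.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mor}]
Choose nice diagrams for the $\W_l$, with DG-modules $M_l$, and take $D_l=\II\boxtimes M_l$. Use $\T_-$ for each copy of $\TW_-$. The end manifolds $-\W_0$ and $\W_n$ are included in the pieces $\X_1$ and $\X_n$. By Theorem~\ref{thm:nice}, the join system is strict, its product is~\eqref{eq:join}, and
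\[
\C(i,j)=M_i^\vee\odot E_{j-i}\odot M_j=D_i^\vee\boxtimes E_{j-i}\boxtimes D_j .
\]

As in~\cite{LOT11}, we have $\Mor(D_i,D_j)=D_i^\vee\boxtimes A\boxtimes D_j$. Here $\ww^\vee\otimes x\otimes\ww'$ is the morphism sending $\ww$ to $x\otimes\ww'$. The $D_l$ are bounded, because the diagrams are admissible. By Lemma~\ref{lem:cancel}, the map
\[
\id\boxtimes c\boxtimes\id\co\C(i,j)\to\Mor(D_i,D_j)
\]
is a quasi-isomorphism.

Only the terms of~\eqref{eq:join} in which $a$ is an idempotent survive $c$. Thus the join of $\uu^\vee\otimes\xi\otimes\ww$ and $\ww'^\vee\otimes\xi'\otimes\vv$ is sent to
\[
\langle\ww,\ww'^\vee\rangle\ \uu^\vee\otimes c(\xi)c(\xi')\otimes\vv .
\]
This is the composition of their images. We have found a strict quasi-isomorphism of systems, and Theorem~\ref{thm:invariance} gives part~(1) for all choices of diagrams.

For part~(2), let $\OO$ be any system on $\{0,1,2,\dots\}$ whose restriction to $\{0,\dots,n\}$ is quasi-isomorphic to the $n$--th join system for every $n$. By part~(1), the complexes $\Mor(D_i,D_j)$ give one such system. By Lemma~\ref{lem:konig} it is the only one, up to quasi-isomorphism. Proposition~\ref{prop:telescope} constructs the category and the module from $\OO$.
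\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bordered}]
The algebra is the direct sum of its parts $\A(\Z,k)$, whose idempotents $\iota_I$ have $\#I=k$. Fix $k$, and choose a sequence of $k$--element sets $I_l$ in which each occurs infinitely often. Let $\W_l$ be the cap of $\Gamma_{I_l}$. Then $\Y_l=(F\times[0,1],\Gamma_{I_{l-1}\to I_l})$.

The structure $D_l$ has one generator, with idempotent $\iota_{I_l}$, and zero differential~\cite[Proposition~6.2]{Zar10}. So $\Mor(D_i,D_j)=\iota_{I_i}A\iota_{I_j}$, and composition is multiplication. The category in Theorem~\ref{thm:mor} is $\A(\Z,k)$.

The module $\BSA(\Y)$ is supported on the single value of $k$ for which the manifolds $(Y,\Gamma\cup\Gamma_I)$ are balanced. For this $k$, replace $\W_0$ by the manifold whose mirror is $\Y\cup\TW_+$. Then $\Y_1=(Y,\Gamma\cup\Gamma_{I_1})$. The module $\Mor(D_0,\cdot)$ is $D_0^\vee\boxtimes A$, which is $\BSA(\Y)$ by the pairing theorem. The first two assertions now follow from Theorem~\ref{thm:mor}(2).

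Finally, take any finite sequence of sets $I_l$. A quasi-isomorphism from a minimal model to the pair $(A,D_0^\vee\boxtimes A)$, over the ring of idempotents, induces a quasi-isomorphism of the associated directed systems. The last assertion therefore follows from Theorem~\ref{thm:mor}(1).
\end{proof}

\appendix
\section{Directed systems}\label{sec:systems}

Morphisms of systems are $\Ainf$--functors which fix the objects. We write products from left to right, and use the standard facts over a field~\cite[Chapter~I]{Sei08}. Every system is quasi-isomorphic to a strict one and to a minimal one. Quasi-isomorphic minimal systems are isomorphic. Quasi-isomorphisms of $\Ainf$--modules are homotopy equivalences.

\begin{lem}\label{lem:double}
Let $\D$ be a system on $0<0'<1<1'<\dots<n<n'$, with cycles $\theta_i\in\D(i,i')$. Suppose that for $i<j$ the multiplication maps
\[
\D(i,j)\xleftarrow{\ \theta_i\cdot\ }\D(i',j)\xrightarrow{\ \cdot\theta_j\ }\D(i',j')
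\]
are quasi-isomorphisms. Then the subsystems on the primed and on the unprimed objects are quasi-isomorphic.
\end{lem}

\begin{proof}
We may assume that $\D$ is strict. Define a strict system with complexes $\D(i',j)$, in which the product of $x\in\D(i',j)$ and $y\in\D(j',k)$ is $x\theta_jy$. The two displayed maps are multiplicative, and they are quasi-isomorphisms from this system to the two subsystems.
\end{proof}

\begin{lem}\label{lem:konig}
Suppose that two systems on $\{0,1,2,\dots\}$ have finite-dimensional homology groups, and that their restrictions to $\{0,\dots,n\}$ are quasi-isomorphic for every $n$. Then they are quasi-isomorphic.
\end{lem}

\begin{proof}
Pass to minimal models. An isomorphism between the $n$--th restrictions consists of finitely many multilinear maps between finite vector spaces. So these isomorphisms form a nonempty finite set. The inverse limit of these sets is nonempty.
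\end{proof}

A module $N$ over a system $\OO$ has complexes $N(i)$, actions $\OO(i,j)\otimes N(j)\to N(i)$, and higher actions. Modules form a DG-category. The representable module $h_j$ has $h_j(i)=\OO(i,j)$ for $i<j$, has $h_j(j)=\FF$, and vanishes for $i>j$. By the Yoneda lemma, $\Hom(h_j,N)\simeq N(j)$.

Let $D_0,D_1,\dots$ be objects of a unital DG-category with finite-dimensional morphism complexes $\Mor(D_i,D_j)$. Assume that every $D_l$ with $l\ge1$ recurs infinitely often, and let $\B$ be the full subcategory on these objects. Let $\OO$ be a system quasi-isomorphic to the strict system $\Mor(D_i,D_j)$, $i<j$.

For an object $D$ of $\B$, let $j_1<j_2<\cdots$ be the positive indices at which it occurs. Choose cycles $e_t\in\OO(j_t,j_{t+1})$ such that multiplication by $e_t$ is a quasi-isomorphism $\OO(j_{t+1},k)\to\OO(j_t,k)$ for all $k>j_{t+1}$. Such cycles exist, since we may use those corresponding to $\id_D$. Let $T_D$ be the mapping telescope of
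\[
h_{j_1}\xrightarrow{\ e_1\ }h_{j_2}\xrightarrow{\ e_2\ }h_{j_3}\longrightarrow\cdots .
\]

\begin{prop}\label{prop:telescope}
For any such choices, the full DG-category of $\OO$--modules on the $T_D$ is quasi-isomorphic to $\B$. Under this identification the module $D\mapsto T_D(0)$ is quasi-isomorphic to $\Mor(D_0,\cdot)$.
\end{prop}

\begin{proof}
A quasi-isomorphism of systems induces a quasi-equivalence of module categories. It respects representable modules, telescopes, and evaluation, up to quasi-isomorphism. So we may assume that $\OO(i,j)=\Mor(D_i,D_j)$. Multiplication by $[e_t]$ is then bijective on the algebra $H_*\Mor(D,D)$, so $[e_t]$ is invertible.

Define a module by $N_D(i)=\Mor(D_i,D)$. Then $D\mapsto N_D$ is a DG-functor on $\B$. Choose cycles $g_t\in N_D(j_t)$ with $g_1=\id_D$ and $[e_tg_{t+1}]=[g_t]$. They define maps $h_{j_t}\to N_D$ which are compatible up to homotopy, and hence a map $T_D\to N_D$. The homology of $T_D(i)$ is the direct limit of the groups $H_*\OO(i,j_t)$. Each $[g_t]$ is invertible, so this map is a quasi-isomorphism.

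For another object $D'$, the complex $\Hom(T_D,N_{D'})$ is the homotopy inverse limit of the $N_{D'}(j_t)$. All the transition maps are quasi-isomorphisms. So restriction to $h_{j_1}$ is a quasi-isomorphism onto $N_{D'}(j_1)=\Mor(D,D')$. The composite
\[
\Mor(D,D')\to\Hom(N_D,N_{D'})\to\Hom(T_D,N_{D'})\to\Mor(D,D')
\]
is the identity on homology, because $g_1=\id_D$. Its last two maps are quasi-isomorphisms, and hence so is the first.

Thus $\B$ is quasi-isomorphic to the full subcategory on the $N_D$. These modules are homotopy equivalent to the $T_D$, which proves the first assertion. Evaluation at $0$ is a DG-functor on all modules, and $N_D(0)=\Mor(D_0,D)$. This proves the second.
\end{proof}

\end{document}
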